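\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\e}{\varepsilon}
\begin{document}

\begin{center}
\textbf{BROADBAND SYNCHRONIZATION OF NON-IDENTICAL VAN DER POL -- DUFFING OSCILLATORS BEYOND THE QUASIHARMONIC APPROXIMATION. GLOBAL STABILITY AND BOUNDARIES OF THE BAND}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Broadband synchronization is proved for the original equations of two dissipatively coupled van der Pol -- Duffing oscillators, with no smallness assumption on the nonlinearity or the coupling. At large frequency mismatch, outside an exponentially thin layer of coupling values, almost all trajectories tend to one equilibrium, one cycle or one torus. The upper boundary of the synchronization band is found exactly. The lower boundary is expressed through the Floquet exponent of a single oscillator. Its deviation from the asymptote differs in sign and in order from the prediction of the abridged equations. The tongues below the band are shown to have finite total length, and the limiting rotation numbers inside the band are found.
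\end{abstract}

\section{Introduction}

Dissipative coupling can lock the frequencies of two self-sustained oscillators, and it can also quench them. Both effects are classical for weakly nonlinear systems: see the book [1] and the works of D.G.~Aronson et al.\ [2] and M.V.~Ivanchenko et al.\ [3]. A.P.~Kuznetsov, V.I.~Paksyutov and J.P.~Roman [4, 5] found that oscillators with unequal excitation stay locked in a band of coupling values however large the frequency mismatch is. This \emph{broadband synchronization} was later observed in other systems, such as generators of different types [6] and nephron models [7]. In [5] it is supported by numerical charts and by the abridged (Stuart -- Landau) equations, from which both boundaries of the band are calculated. Recently A.P.~Mill\'an et al.\ [8] studied the existence, uniqueness and stability of locked states for two isochronous Stuart -- Landau oscillators with arbitrary parameters. They obtained the same band under the name of leader-driven synchronization.

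However, the abridged equations describe van der Pol oscillators only when the nonlinearity, the coupling and the mismatch are small. They cannot decide what happens as the mismatch tends to infinity, which is the limit that defines the phenomenon. We know of no proof that the band exists for the original equations.

In this work we give such a proof, describe the global dynamics in the band and on both sides of it, and correct its boundaries. We take the most general system of [5]:
\begin{equation}\label{sys}
\begin{split}
&\ddot x-(\lambda_1-x^2)\dot x+x+\beta x^3+\mu(\dot x-\dot y)=0,\\
&\ddot y-(\lambda_2-\gamma y^2)\dot y+(1+\delta)y+\beta y^3+\mu(\dot y-\dot x)=0 .
\end{split}
\end{equation}
The excitation parameters $\lambda_1>\lambda_2>0$, the phase nonlinearity $\beta\ge0$ and the nonlinear dissipation $\gamma>0$ are arbitrary fixed numbers. The coupling $\mu$ ranges over $[0,M]$, with any fixed $M>\lambda_1$. Only the mismatch $\delta$ is assumed to be large.

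The general tools are known ones: Neishtadt's averaging with exponentially small remainder [9], invariant manifolds [10--12], the KAM theorem [13, 14], and Herman's argument on the measure of quasiperiodic regimes [15]. We need them uniformly in $\delta$, because the Floquet multipliers at the lower boundary pass through strong resonances again and again as $\delta$ grows.

\section{The (frequency mismatch -- coupling) plane at large mismatch. The band of global synchronization}

Put
\[
a=\lambda_1-\mu,\quad b=\lambda_2-\mu,\quad \Lambda=\lambda_1-\lambda_2,\quad g(x)=x+\beta x^3,\quad G(x)=\int_0^x g .
\]
The results are expressed through the single oscillator
\begin{equation}\label{one}
\ddot\xi-(a-\xi^2)\dot\xi+g(\xi)=0 .
\end{equation}
For $a\le0$ its energy decreases and the origin is globally asymptotically stable. For $a>0$ it has a unique limit cycle $\xi(t)$, which is centrally symmetric and attracts all nonzero solutions [16]. The nontrivial Floquet exponent of this cycle is $-\kappa(a)$, where
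\[
\kappa(a)=\langle\xi^2\rangle-a
\]
and brackets denote the time average over a period.

We recall the classical reason why $\kappa>0$. The function $E=\dot\xi^2/2+G(\xi)-G(\sqrt a)$ satisfies
\[
\dot E=-(\xi^2-a)\dot\xi^2=-2(\xi^2-a)E+2(\xi^2-a)\bigl(G(\xi)-G(\sqrt a)\bigr).
\]
By the first equality the cycle reaches $|\xi|>\sqrt a$, where $E>0$. The last term is nonnegative, so $E>0$ on the whole cycle. Dividing by $E$ and averaging gives $\kappa>0$.

Below, \emph{almost all} solutions means all except those starting in a set of Hausdorff dimension at most two in the four-dimensional phase space. We also fix an arbitrarily large integer $k$.

\begin{theorem}
There are constants $c,\delta_0>0$ and functions
\begin{align}
\mu_-(\delta)&=\lambda_2+\frac{\lambda_2^2\,\kappa(\lambda_1-\lambda_2)}{\delta}+O(\delta^{-2}),\label{low}\\
\mu_+(\delta)&=\lambda_1+\frac{\lambda_1^2(\lambda_1-\lambda_2)}{\delta^2}+O(\delta^{-3})\label{up}
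\end{align}
such that for every $\delta\ge\delta_0$ the system \eqref{sys} behaves as follows.
\begin{itemize}
\item[(i)] If $0\le\mu\le\mu_--e^{-c\sqrt\delta}$, almost all solutions tend to one exponentially stable invariant two-dimensional torus of class $C^k$.
\item[(ii)] If $\mu_-+e^{-c\sqrt\delta}\le\mu<\mu_+$, almost all solutions tend to one exponentially stable limit cycle.
\item[(iii)] If $\mu_+\le\mu\le M$, the origin is globally asymptotically stable.
\end{itemize}
The value $\mu_+$ is exactly the root near $\lambda_1$ of the equation
\begin{equation}\label{hopf}
ab\,\delta^2=(\mu^2-ab)(a+b)(a+b+a\delta).
\end{equation}
\end{theorem}

The motion on the torus may still be locked inside synchronization tongues. The next theorem shows that they occupy very little room.

\begin{theorem}
Fix $\mu\in[0,\lambda_2]$. There is $c>0$ such that, for all large $\delta_1$, the flow on the torus is quasiperiodic with two incommensurate frequencies for all $\delta\ge\delta_1$ outside a set of Lebesgue measure at most $e^{-c\sqrt{\delta_1}}$.
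\end{theorem}

A stable cycle has an open basin, so in case (i) it must lie on the torus. The two theorems therefore give an exact criterion.

\begin{corollary}
For fixed $\mu\ge0$, the system \eqref{sys} has a stable limit cycle for all sufficiently large $\delta$ if and only if $\lambda_2<\mu\le\lambda_1$.
\end{corollary}

Compare this with the abridged equations [5, 8]. Their lower boundary is $\delta=\mu(a+b)/\sqrt{ab}$, that is,
\[
\mu=\lambda_2-\lambda_2^2\Lambda\,\delta^{-2}+O(\delta^{-4}).
\]
It approaches $\lambda_2$ from below as $\delta^{-2}$, whereas \eqref{low} approaches it from above as $\delta^{-1}$. In particular, the line $\mu=\lambda_2$ belongs to the band for the abridged equations but not for \eqref{sys}. The upper boundary of [5] is \eqref{hopf} without the term $a\delta$.

Regimes inside the band are labelled in [5] by the rotation number $w$, the ratio of the mean return times to the sections $\dot y=0$ and $x=0$. The charts there show steps $w=1,1/3,1/5,\dots$ as $\delta$ grows. This descent does not continue.

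\begin{theorem}
Fix $\mu\in(\lambda_2,\lambda_1)$. As $\delta\to\infty$, over one period of the stable cycle and with a suitable origin of time,
\begin{equation}\label{shape}
x(t)=\xi(t)+O(\delta^{-1}),\qquad y(t)=\frac{\mu}{\delta}\,\dot\xi(t)+O(\delta^{-2}).
\end{equation}
For all large $\delta$ one has $w=1$ if $\beta=0$, and $w\in\{1,1/3\}$ if $\beta>0$. If $\beta>0$ and $\lambda_1-\mu$ exceeds a constant depending only on $\beta$, then $w=1/3$ for all large $\delta$.
\end{theorem}

Theorem 1 is proved in Sections 3--5, Theorem 2 in Section 6 and Theorem 3 in Section 7. Positive constants $c,C$ do not depend on $\delta$ and may change from line to line. In Sections 3--5 they do not depend on $\mu$ either.

\section{The analysis of the original system by means of averaging over the fast phase}

Put $\omega=\sqrt{1+\delta}$ and $\e=1/\omega$. In Li\'enard variables the system \eqref{sys} is
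\begin{equation}\label{lien}
\begin{aligned}
\dot x&=u+A_1, & \dot u&=-g(x), & A_1&=ax-x^3/3+\mu y,\\
\dot y&=\omega v+A_2, & \dot v&=-\omega y-\e\beta y^3, & A_2&=by-\gamma y^3/3+\mu x .
\end{aligned}
\end{equation}
Write $p=(x,u)$, $z=y-iv$ and $X=(p,z)$. The oscillator \eqref{one} corresponds to the planar field $f_0(p)=(u+ax-x^3/3,\,-g(x))$.

\begin{lemma}
Every solution of \eqref{lien} exists for all $t\ge0$ and eventually stays in a ball whose radius does not depend on $\omega\ge1$ or $\mu\in[0,M]$.
\end{lemma}

\begin{proof}
Let
\[
L=G(x)+\tfrac12(u^2+y^2+v^2)+\tfrac14\e^2\beta y^4-x\tanh u-\e y\tanh v .
\]
With $g_2=y+\e^2\beta y^3$ we have
\[
\dot L=gA_1+g_2A_2-(u+A_1)\tanh u-(v+\e A_2)\tanh v+\frac{xg}{\cosh^2u}+\frac{yg_2}{\cosh^2v}.
\]
The terms containing $\beta$ are at most
\[
\beta\bigl((a+1)x^4+\mu x^3y-\tfrac13x^6\bigr)+\e^2\beta\bigl((b+1)y^4+\mu xy^3-\tfrac\gamma3y^6\bigr)\le C(1+x^2+y^2).
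\]
Since $u\tanh u\ge|u|-1$, it follows that $\dot L\le C-(x^4+\gamma y^4)/4-|u|-|v|$. Also $|X|^2/4-C\le L\le C(1+|X|^4)$. Hence $\dot L\le-1$ above a fixed level of $L$, and the set below this level lies in a fixed ball.
\end{proof}

From now on we work in a fixed ball, large enough to contain the ball of Lemma 1 and all other bounded sets used below. Let $n$ be a large integer and $\omega\in[n,n+1]$. Unless stated otherwise, $O$-estimates of smooth functions hold also for any fixed number of derivatives with respect to the phase variables, $\mu$ and $\ln\omega$.

\begin{lemma}
There are $c_0>0$ and an odd analytic change of variables $X=\Psi(q,Z)=(q,Z)+O(\e)$ that brings \eqref{lien} to the form
\begin{equation}\label{nf}
\dot q=f(q,|Z|^2)+O(\eta),\qquad \dot Z=\bigl(i\omega+h(q,|Z|^2)\bigr)Z+O(\eta),
\end{equation}
where $\eta=e^{-c_0n}$ and
\begin{equation}\label{nf0}
f(q,I)=f_0(q)+O(\e),\qquad h(q,I)=\frac b2-\frac{\gamma I}8+O(\e).
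\end{equation}
\end{lemma}

\begin{proof}
We use the iteration of [9]. Write \eqref{lien} as $\dot X=\omega JX+F(X)$, where $e^{tJ}(p,z)=(p,e^{it}z)$. Take supremum norms on balls of $\mathbb C^4$, allowing complex parameters $|\e|\le2/n$, $|\mu|\le M+1$. Put
\[
\bar F=\frac1{2\pi}\int_0^{2\pi}e^{-tJ}F(e^{tJ}X)\,dt,\qquad R=F-\bar F,
\]
\[
W=\frac1{2\pi}\int_0^{2\pi}t\,e^{-tJ}R(e^{tJ}X)\,dt .
\]
Then $DW\,JX-JW=R$ and $\|W\|\le\pi\|R\|$. The substitution $X\mapsto X+\e W(X)$ replaces $F$ by $\bar F+F_1$, where
\[
F_1=(1+\e DW)^{-1}\bigl[F(X+\e W)-F(X)-\e DW\,\bar F\bigr].
\]
Suppose that $\|F\|$ is at most twice its initial bound and that $|\e|\|R\|/d$ is small. By Cauchy's estimates, $\|F_1\|\le C_1|\e|\|R\|/d$ on a ball whose radius is smaller by $d$. The new $R$ has norm at most $2\|F_1\|$.

One step with $d=1$ gives $R=O(\e)$. Each further step with $d=8C_1/n$ at least halves $\|R\|$. We make $\lfloor n/(8C_1)\rfloor$ such steps, losing at most one more unit of radius. The corrections sum to $O(\e)$, so the assumptions of each step remain valid. The final $R$ is $O(e^{-c_0n})$. All steps preserve reality and oddness.

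The final $\bar F$ is analytic and commutes with the rotations of $Z$, so it has the form $(f,hZ)$. It differs by $O(\e)$ from the average of the initial field, which gives \eqref{nf0}. Cauchy's estimates give the bounds for derivatives.
\end{proof}

We call \eqref{nf} without the terms $O(\eta)$ the \emph{truncated system}. We shall use two standard results.

\medskip
\noindent\textbf{(A) Stability under persistent perturbations} [17]. Let a smooth field have an asymptotically stable equilibrium or cycle. Take a neighbourhood of it and a compact subset of its basin. After a sufficiently small bounded time-dependent term is added, all solutions starting in that subset still eventually stay in that neighbourhood. By compactness this is uniform over compact families of fields.

\medskip
\noindent\textbf{(B) Invariant manifold theorem} [10--12]. Consider
\[
\dot\psi=\psi_0+B_0\psi+P(\psi,N),\qquad \dot N=BN+Q(\psi,N),
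\]
where $\psi_0$ is constant, $B_0$ is skew-symmetric and $\|e^{tB}\|\le e^{-\ell t}$ for $t\ge0$, with $\ell>0$. Let $P,Q$ be bounded in $C^{k+1}$, with Lipschitz constants below a threshold depending only on $\ell$ and $k$. Then the solutions with $N$ bounded on $\mathbb R$ fill an exponentially stable invariant graph $N=\phi(\psi)$. Every solution is asymptotic to a solution on the graph. The norm $\|\phi\|_{C^k}$ is bounded in terms of $\ell$, $k$ and the norms of $P,Q$ only.

\medskip
By its description, the graph in (B) inherits the periodicity and the symmetries of the system. Exceptional solutions will be controlled by the usual cone argument, in the following form.

\begin{lemma}
Suppose that, in coordinates $(U_1,U_2)\in\mathbb R^2\times\mathbb R^2$, a family of solutions has bounded $U_1$ for $t\ge0$. Suppose that for any two of them the distances $d_j=|U_j-U_j'|$ satisfy, with some $\ell>0$,
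\[
\dot d_1\ge3\ell d_1-\ell d_2,\qquad \dot d_2\le\ell(d_1+d_2).
\]
Then the solutions that belong to the family from some moment on start in a set of Hausdorff dimension at most two.
\end{lemma}

\begin{proof}
We have $\frac{d}{dt}(d_1-d_2)\ge2\ell(d_1-d_2)$. As $d_1$ is bounded, $d_1\le d_2$. So the initial points of the family lie on a Lipschitz graph over $U_2$. It remains to take the preimages of this graph under the flow at integer times.
\end{proof}

\section{The lower boundary of the band. The synchronous regime and the torus}

Fix any $a_0\in(0,\Lambda/2]$ and let $0\le\mu\le\lambda_1-a_0$. The number $a_0$ will be chosen in Section 5.

\medskip
\noindent\emph{Almost all solutions approach the cycle of the first oscillator.}
The origin is a source of $f_0$. So there are $\ell,r_1>0$ and a Euclidean norm, depending continuously on $a$, for which
\[
\bigl(f_0(q)-f_0(q')\bigr)\cdot(q-q')\ge4\ell|q-q'|^2\qquad\text{if } |q|,|q'|\le r_1 .
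\]
Consider a nonzero solution with $|q(t)|\le r_1$ for all large $t$, and put $m(Z)=b/2-\gamma|Z|^2/8$. We claim that eventually $m(Z)\le\ell/2$.

This is trivial if $b\le\ell$, so let $b>\ell$. By oddness, all remainders in the vector field vanish at the origin. Hence $|q|^2+|Z|^2$ grows exponentially as long as $m\ge\ell/4$, and the solution reaches the region $m<\ell/4$. It cannot leave this region, because on its boundary $|Z|^2\ge2\ell/\gamma$ and $\frac{d}{dt}|Z|\ge\ell|Z|/4-C\e>0$. This proves the claim.

Next we use the identity
\[
\mathrm{Re}\bigl[(|Z|^2Z-|Z'|^2Z')\overline{(Z-Z')}\bigr]=\tfrac12(|Z|^2+|Z'|^2)|Z-Z'|^2+\tfrac12(|Z|^2-|Z'|^2)^2 .
\]
For two solutions with $|q|\le r_1$ and $m\le\ell/2$, the distances $d_1=|q-q'|$ and $d_2=|Z-Z'|$ therefore obey
\[
\dot d_1\ge4\ell d_1-C\e(d_1+d_2),\qquad \dot d_2\le\tfrac12\bigl(m(Z)+m(Z')\bigr)d_2+C\e(d_1+d_2).
\]
By Lemma 3 all these solutions may be discarded. For any other solution, apply (A) to $\dot q=f_0(q)+O(\e)$. If $\omega$ is large, $q(t)$ eventually stays in any prescribed neighbourhood of the cycle of $f_0$.

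\medskip
\noindent\emph{Coordinates near the cycle.}
The field $\hat f(q)=f(q,0)$ has a hyperbolic cycle with frequency $\nu=\nu_0+O(\e)$ and exponent $-\hat\kappa=-\kappa(a)+O(\e)$. Here $\nu_0$ is the frequency of $\xi$.

In an annulus of fixed width around this cycle, the equation $\hat f\cdot\nabla\chi=K-\langle K\rangle$ has a smooth solution for every smooth $K$, with uniform bounds. Indeed, a quadrature along the cycle reduces the problem to a right-hand side $K_1$ that vanishes on the cycle. For it one takes $-\int_0^\infty K_1(q(t))\,dt$. If an angular coordinate is used as time, the transverse coordinate and all its derivatives decay exponentially. So the integral may be differentiated any number of times.

Take for $K$ first the angular velocity, and then the logarithmic time derivative of the transverse coordinate. This gives coordinates $\theta\in\mathbb R/2\pi\mathbb Z$ and $\rho$ in which $\hat f$ is $\dot\theta=\nu$, $\dot\rho=-\hat\kappa\rho$. Finally take $K=h(q,0)$, for which $\chi=O(\e)$, and put
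\[
\tilde Z=e^{-\chi(q)}Z,\qquad \frac\sigma2+i\Omega=i\omega+\langle h(q,0)\rangle ,
\]
with $\sigma,\Omega$ real. Then $\Omega=\omega+O(\e)$, and \eqref{nf} becomes
\begin{equation}\label{near}
\begin{split}
&\dot\theta=\nu+O(\e)|\tilde Z|^2+O(\eta),\qquad \dot\rho=-\hat\kappa\rho+O(\e)|\tilde Z|^2+O(\eta),\\
&\dot{\tilde Z}=\Bigl[i\Omega+\frac\sigma2-\Bigl(\frac\gamma8+O(\e)\Bigr)|\tilde Z|^2\Bigr]\tilde Z+O(\eta).
\end{split}
\end{equation}

\medskip
\noindent\emph{Calculation of $\sigma$.}
The plane $Z=0$ is invariant for the truncated system. Its image under $\Psi$ is a graph $y=Y(p)$, $v=V(p)$ with $Y,V=O(\e)$. The truncated field on this graph is $f_0+(\mu Y,0)+O(\eta)$. With a dot denoting the derivative along that field, invariance means
\[
\dot Y=\omega V+bY-\gamma Y^3/3+\mu x+O(\eta),\qquad \dot V=-\omega Y-\e\beta Y^3+O(\eta).
\]
The second equation gives $Y=O(\e^2)$. The first then gives $V=-\e\mu x+O(\e^3)$. Returning to the second, we find
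\begin{equation}\label{Y}
Y=\e^2\mu\,(u+ax-x^3/3)+O(\e^4).
\end{equation}
Apply Liouville's formula to the cycle of the truncated system, first in the whole space and then on the graph:
\[
\sigma-\hat\kappa=\langle a-x^2+b-\gamma Y^2\rangle+O(\eta),\qquad -\hat\kappa=\langle a-x^2+\mu\,\partial_xY\rangle+O(\eta).
\]
The field on the graph is $f_0+O(\e^2)$, so $\langle x^2-a\rangle=\kappa(a)+O(\e^2)$. Subtracting the two formulas, we obtain
\begin{equation}\label{sigma}
\sigma=\lambda_2-\mu+\e^2\mu^2\kappa(\lambda_1-\mu)+O(\e^4).
\end{equation}
In particular $\partial_\mu\sigma=-1+O(\e^2)$, and $\sigma$ has exactly one zero in $[0,\lambda_1-a_0]$. We take this zero as $\mu_-$. Formula \eqref{low} follows.

Now let $|\mu-\mu_-|\ge e^{-c\sqrt\delta}$ with $c<c_0/4$. For large $\omega$ we then have $|\sigma|\ge\eta^{1/4}$, and hence $\eta\le\e|\sigma|^{3/2}$. Put $\tilde Z=2\sqrt{|\sigma|/\gamma}\;\zeta$. By \eqref{near}, $|\zeta|$ decreases at a rate at least $c|\sigma|$ while $|\zeta|\ge2$. So almost all solutions eventually stay in the region $|\zeta|\le2$, where
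\begin{equation}\label{res}
\begin{split}
&\dot\theta=\nu+O(\e|\sigma|),\qquad \dot\rho=-\hat\kappa\rho+O(\e|\sigma|),\\
&\dot\zeta=i\Omega\zeta+\tfrac12\bigl(\sigma-|\sigma||\zeta|^2\bigr)\zeta+O(\e|\sigma|).
\end{split}
\end{equation}
Here the estimates include derivatives with respect to $\theta,\rho,\zeta$. Note also that $\hat\kappa\ge c|\sigma|$.

\medskip
\noindent\emph{The case $\sigma<0$.}
The tube $|\rho|,|\zeta|\le\sqrt\e$ is forward invariant and absorbs all solutions of \eqref{res}. In the tube take $\theta$ as time. The equation for $N=(\rho,\zeta)$ is $dN/d\theta=\dot N/\dot\theta$, and its Jacobian matrix is
\[
\frac1{\dot\theta}\,\frac{\partial\dot N}{\partial N}+\dot N\otimes\nabla_N\frac1{\dot\theta}.
\]
The rotation $i\Omega$ does not contribute to the symmetric part of the first term, which is therefore at most $-c|\sigma|$. The second term is $O(\omega\sqrt\e\cdot\e|\sigma|)=O(\sqrt\e|\sigma|)$. Hence the return map of the convex section $\theta=0$ is a contraction. Its fixed point gives an exponentially stable cycle that attracts the whole tube. This proves (ii) for $\mu\le\lambda_1-a_0$.

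\medskip
\noindent\emph{The case $\sigma>0$.}
For $|\zeta|\le1/4$ the Jacobian matrix of $\frac\sigma2(1-|\zeta|^2)\zeta$ is symmetric, with eigenvalues at least $13\sigma/32$. So Lemma 3 applies to the solutions that stay in this region, with $U_1=\zeta$, $U_2=(\theta,\rho)$, $\ell=\sigma/8$ and $\theta$ lifted to $\mathbb R$. We discard these solutions.

For the others write $\zeta=(1+r)e^{i\varphi}$. By \eqref{res}, eventually $\rho,r=O(\e)$. With a prime denoting $\sigma^{-1}d/dt$,
\begin{equation}\label{tor}
\begin{aligned}
\theta'&=\nu/\sigma+O(\e), & \rho'&=-(\hat\kappa/\sigma)\rho+O(\e),\\
\varphi'&=\Omega/\sigma+O(\e), & r'&=-r-\tfrac32r^2-\tfrac12r^3+O(\e).
\end{aligned}
\end{equation}
Cut off the nonlinear terms and the remainders outside a small fixed neighbourhood of $\rho=r=0$. Then (B) applies with $\psi=(\theta,\varphi)$ and $N=(\rho,r)$, uniformly in the parameters. On the resulting torus $N=O(\e)$, so the cut-off does not act there. The torus attracts all the remaining solutions. This proves (i).

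\section{The upper boundary of the band and the oscillation death area}

Let $\lambda_1-a_0\le\mu\le M$. Then $b\le-\Lambda/2$, and by \eqref{nf} eventually $|Z|\le C\e$. For $a\le0$ the origin is globally asymptotically stable for $f_0$. For $0<a\le a_0$ we regard the term $ax$ as a small perturbation. By (A), if $a_0$ is small and $\omega$ is large, all solutions eventually stay in any prescribed neighbourhood of the origin. It remains to study a neighbourhood whose size does not depend on $\omega$.

First let $|a|$ be small. Add the equation $\dot a=0$ and take
\[
\psi=(q,a),\qquad N=Z,\qquad B=i\omega-\Lambda/2 .
\]
The linear part of $f_0$ at $a=0$ is skew-symmetric. Cut off the remaining terms outside a small fixed ball, using a function even in $(q,Z)$. Then (B) gives an invariant graph $Z=\phi(q,a)$, odd in $q$ and uniformly bounded in $C^k$. Near the origin the field on this graph is odd and equals $f_0+O(\e)$ in $C^k$.

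Its return map on a ray therefore has the form $r\mapsto r+r\,\Pi(r^2,a)$. The function $\Pi$ is $C^1$-close to the corresponding function for $f_0$, which is
\[
\pi a-\pi r^2/4+O(a^2+r^4).
\]
So in a fixed rectangle $\partial\Pi/\partial a>0$ and $\partial\Pi/\partial(r^2)<0$. We now fix $a_0$ so small that, for $|a|\le a_0$, all solutions end up in the region described by this map and $\Pi<0$ at the largest value of $r$.

The function $\Pi(0,a)$ has one zero, which is $O(\e)$. We denote the corresponding coupling by $\mu_+$. For $\mu\ge\mu_+$ we have $\Pi<0$ for all $r>0$, so the origin is asymptotically stable and attracts all small solutions on the graph. For $\mu<\mu_+$ there is exactly one positive fixed point. It is hyperbolic and attracts all small $r>0$.

Every solution of the full system is asymptotic to a small solution on the graph. For $\mu<\mu_+$ the origin is a saddle, and the solutions tending to it form its two-dimensional stable manifold. This proves (ii) and (iii) for $|a|\le a_0$.

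For $a\le-a_0$ the linear part of $f_0$ has a strict quadratic Lyapunov function. Adding $|Z|^2$ to it gives a strict Lyapunov function of \eqref{nf} in a fixed neighbourhood of the origin. This completes (iii).

To find $\mu_+$, note that the characteristic equation of \eqref{sys} at the origin is
\[
(s^2-as+1)(s^2-bs+1+\delta)=\mu^2s^2 .
\]
At $\mu=\mu_+$ it has a root $s=i\nu_+$ with real $\nu_+\ne0$. The imaginary part of the equation gives $\nu_+^2=1+a\delta/(a+b)$. The real part then gives
\[
\frac{ab\,\delta^2}{(a+b)^2}=(\mu^2-ab)\,\nu_+^2 ,
\]
which is \eqref{hopf}. Divide \eqref{hopf} by $\delta^2$ and apply the implicit function theorem at $a=0$, $1/\delta=0$. There is a unique small root, $a=-\lambda_1^2\Lambda\delta^{-2}+O(\delta^{-3})$. This is \eqref{up}, and Theorem 1 is proved.

\section{The area of quasiperiodic regimes. The total length of the tongues}

Call a number $\varrho$ \emph{$d$-Diophantine} if $|j_1+j_2\varrho|\ge d/j_2^2$ for all integers $j_1$ and $j_2\ne0$. In a bounded interval the other numbers have measure $O(d)$. We use the KAM theorem in the following form [13, 14].

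\medskip
\noindent\textbf{(C)} For $\varrho$ in a bounded interval and $0<d\le1$ there are $k_0,c_*,C$, independent of $\varrho$ and $d$, with this property. Suppose that the equation $d\varphi/d\theta=\varrho+P(\theta,\varphi)$ on the torus has the $d$-Diophantine rotation number $\varrho$, and that $\|P\|_{C^{k_0}}\le c_*d^2$. Then a change $\tilde\varphi=\varphi+H(\theta,\varphi)$ with $\|H\|_{C^6}\le Cd^{-2}\|P\|_{C^{k_0}}$ turns it into $d\tilde\varphi/d\theta=\varrho$.

\medskip
We may assume $k>k_0$. Fix $\mu\le\lambda_2$ and put $\mathcal D=\omega\partial_\omega$. By \eqref{sigma}, $\sigma\ge c\e^2$ and $\mathcal D^j\sigma=O(\e^2)=O(\sigma)$ for $j\ge1$. So the estimates in \eqref{res} and \eqref{tor} now hold for $\mathcal D$-derivatives too.

\medskip
\noindent\emph{Comparison with the truncated system.}
Multiply the remainders $O(\eta)$ in \eqref{nf} by $s\eta^{-1/2}$, where $|s|\le1$. The form \eqref{tor} is preserved. The true system corresponds to $s=\eta^{1/2}$, and the truncated one to $s=0$.

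Near any $\omega_0\in[n,n+1]$ put $\omega=\omega_0+n^{-3}s_1$, where $|s_1|\le1$. The coefficients $\nu/\sigma$, $\Omega/\sigma$, $\hat\kappa/\sigma$ then differ from constants by $O(\e)$, together with their derivatives in $s_1$. We can thus include $s$ and $s_1$ among the variables $\psi$ in (B). The torus is of class $C^k$ in $(\theta,\varphi,s,\omega)$, with norm bounded by a power of $n$.

At $s=0$ neither the torus nor the field on it depends on $\varphi$. Therefore the true flow on the torus satisfies
\[
\frac{d\varphi}{d\theta}=A(\theta,\omega)+P(\theta,\varphi,\omega),\qquad \|A\|_{C^{k}}\le n^C,\quad \|P\|_{C^{k-1}}\le n^C\eta^{1/2},
\]
where $A$ belongs to the truncated system.

\medskip
\noindent\emph{The frequency ratio varies with $\omega$.}
At $s=0$ the torus is given by a periodic solution $N(\theta)=(\rho,r)$ of $dN/d\theta=\dot N/\dot\theta$, with $\rho=O(\e\sigma)$ and $r=O(\e)$. Along this solution the symmetric part of the Jacobian matrix is at most $-c\sigma$. The $\mathcal D$-derivative of the right-hand side at fixed $N$ is $O(\e\sigma)$. So the variational equation gives $\mathcal DN=O(\e)$. Consequently
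\[
A=\frac{\omega+O(\e)}{\nu_0+O(\e)}=\frac\omega{\nu_0}+O(1),
\]
and this estimate may be differentiated once by $\mathcal D$. The mean $\alpha(\omega)$ of $A$ over $\theta$ thus satisfies $d\alpha/d\omega=1/\nu_0+O(\e)$.

Subtract $\int_0^\theta(A-\alpha)\,d\theta$ from $\varphi$. Subtract also a fixed integer multiple of $\theta$, so that $\alpha$ becomes bounded, and use $\alpha$ as the parameter. These changes cost only powers of $n$. With $d=\eta^{1/9}$ we obtain
\[
\frac{d\varphi}{d\theta}=\alpha+P(\theta,\varphi,\alpha),\qquad \|P\|_{C^{k-1}}\le d^3,
\]
where $\alpha$ runs over an interval $\mathcal I$ of length $1/\nu_0+O(\e)$.

\medskip
\noindent\emph{The measure estimate.}
Here we follow [15]. The rotation number $\varrho(\alpha)$ is continuous, and $|\varrho(\alpha)-\alpha|\le d^3$. Let $\mathcal A\subset\mathcal I$ be the set where it is $d$-Diophantine. Then $\varrho(\mathcal A)$ has measure at least $|\mathcal I|-Cd$.

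For $\alpha\in\mathcal A$, statement (C) gives a change of variable with $\|H\|_{C^6}\le Cd$. The same change turns the equation with another parameter $\alpha_1$ into
\[
\frac{d\tilde\varphi}{d\theta}=\varrho(\alpha)+(1+\partial_\varphi H)\bigl(\alpha_1-\alpha+P(\theta,\varphi,\alpha_1)-P(\theta,\varphi,\alpha)\bigr).
\]
Hence $|\varrho(\alpha_1)-\varrho(\alpha)|\le(1+Cd)|\alpha_1-\alpha|$. It follows that $|\varrho(\mathcal A)|\le(1+Cd)|\mathcal A|$, so $|\mathcal I\setminus\mathcal A|\le Cd$.

For $\alpha\in\mathcal A$ the flow is a $C^6$ time change of a linear Diophantine flow. Such a time change is removed by a convergent Fourier series, so the motion is quasiperiodic. The other values of $\omega\in[n,n+1]$ have measure at most $Ce^{-c_0n/9}$. Passing to $\delta=\omega^2-1$ and summing over $n$ proves Theorem 2.

\section{Rotation numbers inside the band. The role of the phase nonlinearity}

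Fix $\mu\in(\lambda_2,\lambda_1)$. Section 4 applies with $a_0\le\lambda_1-\mu$, and now $\sigma\le-c$. By \eqref{near}, $\tilde Z$ and $\rho$ are $O(\eta)$ on the stable cycle, and their $j$th time derivatives are $O(\omega^j\eta)$. So the cycle is exponentially close to that of the truncated system. Formula \eqref{Y} gives \eqref{shape}, together with any fixed number of time derivatives.

Thus $x$ crosses zero upwards once per period, and $1/w$ is the number of maxima of $y$ per period. The stable cycle is unique, hence symmetric: $X(t+T/2)=-X(t)$, where $T$ is its period. So $1/w$ equals the number of sign changes of $\dot y$ per half-period, and this number is odd. Since $\delta\dot y/\mu\to\ddot\xi$ in $C^2$, we need to count the zeros of $\ddot\xi$.

On the half-period where $\xi$ increases from $-\xi_m$ to $\xi_m$, write $\dot\xi=S(\xi)$. We have $\ddot\xi=(a-\xi^2)S-g(\xi)$. This is positive at $-\xi_m$ and on $[-\sqrt a,0]$, and negative on $[\sqrt a,\xi_m]$. On the two remaining intervals put
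\[
S_0(\xi)=\frac{g(\xi)}{a-\xi^2},\qquad \Phi=S-S_0 .
\]
The zeros of $\ddot\xi$ are those of $\Phi$, and
\begin{equation}\label{S}
\frac{dS}{d\xi}=\frac{(a-\xi^2)\Phi}{S},\qquad \frac{dS_0}{d\xi}=\frac{a+(1+3\beta a)\xi^2-\beta\xi^4}{(a-\xi^2)^2}.
\end{equation}
At every zero of $\Phi$ we therefore have $d\Phi/d\xi=-dS_0/d\xi$. The last numerator in \eqref{S} is positive for $|\xi|<\xi_*$ and negative for $|\xi|>\xi_*$. Here $\xi_*=\infty$ if $\beta=0$, and $\xi_*>\sqrt{3a}$ is a simple root if $\beta>0$.

On $(0,\sqrt a)$ the function $\Phi$ can cross zero only downwards. So it has exactly one zero there, and this zero is simple.

On $(-\xi_m,-\sqrt a)$ the function $\Phi$ is negative near both ends. Its zeros to the left of $-\xi_*$ are simple upward crossings, and those to the right are simple downward crossings. A zero at $-\xi_*$ is a nondegenerate maximum, since there $d^2S/d\xi^2=0$ and $d^2S_0/d\xi^2>0$. Hence this interval contains no zero, two simple zeros, or one double zero. For $\beta=0$ only the first case is possible.

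So $\ddot\xi$ has at most three zeros per half-period, counted with multiplicity, and exactly one if $\beta=0$. By Rolle's theorem the same upper bounds hold for $\dot y$ at large $\delta$. This gives $w\in\{1,1/3\}$, and $w=1$ for $\beta=0$.

Finally, fix $\beta>0$ and let $a\to\infty$. With $x=\sqrt a\,x_1$ and $u=a^{3/2}u_1$ the field $f_0$ becomes
\[
a^{-1}\dot x_1=u_1+x_1-x_1^3/3,\qquad \dot u_1=-\beta x_1^3-x_1/a .
\]
Its cycle tends to the standard relaxation loop [18], so $\xi_m/\sqrt a\to2$. Also $\xi_*/\sqrt a\to\sqrt3$ and
\[
S_0(-s\sqrt a)/\sqrt a\to\beta s^3/(s^2-1)\qquad(s>1),
\]
where the limit has a strict minimum at $s=\sqrt3$.

Suppose that $\Phi\le0$ on $(-\xi_m,-\sqrt a)$. Then $S$ is nondecreasing there, so $S\le S_0(-\xi_*)=O(\sqrt a)$ for $\xi\le-\xi_*$. On $[-1.9\sqrt a,-1.8\sqrt a]$ we then have $S_0/S\ge1+c$, and \eqref{S} gives $dS/d\xi\ge ca$. So $S$ reaches $ca^{3/2}$ on this interval, which is a contradiction for large $a$. Hence $\ddot\xi$ has three simple zeros per half-period, and $w=1/3$. Theorem 3 is proved.

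\section{Conclusions}

Broadband synchronization is a property of the original van der Pol -- Duffing equations for all $\lambda_1>\lambda_2>0$, $\beta\ge0$ and $\gamma>0$. At fixed coupling it occurs exactly for $\lambda_2<\mu\le\lambda_1$, and at large mismatch the synchronous cycle attracts almost all initial states. Above the band the oscillations die for all initial states. Below it almost all trajectories tend to one torus, on which the motion is quasiperiodic except for a set of large mismatches of finite total length.

The lower boundary lies above the line $\mu=\lambda_2$, at a distance proportional to $\kappa/\delta$, an effect that the abridged equations miss. The phase nonlinearity enters this term through $\kappa$, and it can preserve the regime $1/3$ up to infinite mismatch. The nonlinear dissipation $\gamma$ affects neither this term nor the upper boundary.

We have not estimated $\delta_0$, so the theorems do not replace the numerical charts of [5] at moderate mismatch. We also make no statement about the layer $|\mu-\mu_-|<e^{-c\sqrt\delta}$, where the exponentially small resonant terms may matter.

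\end{document}
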